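\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pred}[Th]{Proposition}
\newtheorem{St}[Th]{Statement}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Note}[Th]{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{Span}}

\title{Covering sets of large exponential sums\\ by translates of a small span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small Let $A$ be a set of density $\delta$ in a finite Abelian group, let $\R$ consist of the frequencies $r$ with $|\widehat A(r)|\ge |A|/K$, and put $L=\log(1/\delta)$. Strengthening a theorem of Shkredov, we write every element of $\R$ as one element of a set of size $O(K^2L)$ plus a signed sum of at most $L$ elements of a set of size $O(KL\min(L^2,K))$. If the number of summands is not restricted, then a second set of size $O(KL)$ suffices for $99\%$ of $\R$. The last result is best possible up to constants.}

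\section{Introduction.}

Let $G$ be a finite Abelian group of order $N$. We write the dual group $\widehat G$ additively and denote by $\chi_r$ the character corresponding to $r\in\widehat G$. Given a set $A\subseteq G$ with $|A|=\delta N$ and a number $\alpha$, where $0<\alpha\le\delta\le1/2$, put
$$
 \widehat A(r)=\sum_{x\in A}\overline{\chi_r(x)},\qquad
 \R_\alpha=\R_\alpha(A)=\{r\in\widehat G:\ |\widehat A(r)|\ge\alpha N\}.
$$
Throughout the paper
$$
 K=\delta/\alpha,\qquad L=\log(1/\delta),
$$
$\log$ is taken to base $2$, and all implied constants are absolute. For a finite family $\Gamma$ of elements of a group (repetitions are allowed), $\Span(\Gamma)$ consists of the sums $\sum_{\gamma\in\Gamma}\eps_\gamma\gamma$ with $\eps_\gamma\in\{-1,0,1\}$.

Parseval's identity gives $|\R_\alpha|\le K^2/\delta$. Chang \cite{Chang} discovered that far fewer elements generate this set.

\begin{Th}[Chang]\label{t:Chang}
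We have $\R_\alpha\subseteq\Span(\Lambda)$ for some $\Lambda$ with $|\Lambda|\ll K^2L$.
\end{Th}

Green \cite{Green} showed that this bound has the right order. Shkredov \cite{Sh1,Sh2} proved that, with some more generators, the representations can be made short. The main theorem of \cite{Sh2} (Theorem 1.5 of the arXiv version) reads as follows.

\begin{Th}[Shkredov]\label{t:Sh}
Let $G=\Z_N$ with $N$ prime, $\delta\le2^{-8}$, $1\le d\le N$ and $\varphi=(\sqrt{73}-5)/2$. There is a set $\Lambda^*=\{\lambda_j^*\}$ of size at most
$$
 \min\Big(\max\big(2^{30+8d/L}K^2L,\ 2^{(\log L)^2+3}\big),\ 2^{20+8d/L}K^2L^{\varphi}\Big)
$$
with the following property. For every $r\in\R_\alpha\setminus\{0\}$ some integer matrix $(m_{ij})$ with $d$ rows and of rank $d$ satisfies $r=\sum_jm_{ij}\lambda_j^*$ and $\sum_j|m_{ij}|\le4L$ for all $i$.
\end{Th}

Lee \cite{Lee} obtained $O(K^2L)$ generators with longer representations. In $\Z_2^n$, the estimates of \cite{Sh3} give $O(K^2L)$ generators and length $O(L)$. Carenini and Franchi \cite{CF} recently added a cosetwise conclusion to Theorem \ref{t:Chang}. In all these results the number of generators is quadratic in $K$. Building on work of Bateman and Katz \cite{BK}, Bloom \cite{Bloom} reached a linear bound for a small part of $\R_\alpha$.

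\begin{Th}[Bloom]\label{t:Bloom}
There is $\Gamma$ with $|\Gamma|\ll KL$ and $|\R_\alpha\cap\Span(\Gamma)|\gg|\R_\alpha|/K$.
\end{Th}

Our main result says that, for the whole of $\R_\alpha$ and with short representations, quadratically many generators are needed for only one of the summands.

\begin{Th}\label{t:main}
In any finite Abelian group there are sets $X\subseteq\R_\alpha$ and $\Gamma\subseteq\widehat G$ with
$$
 |X|\ll K^2L,\qquad |\Gamma|\ll KL\min(L^2,K),
$$
such that every $r\in\R_\alpha$ has the form
\begin{equation}\label{f:main}
 r=x\pm\gamma_1\pm\dots\pm\gamma_M,\qquad x\in X,\quad\gamma_i\in\Gamma,\quad 0\le M\le L.
\end{equation}
\end{Th}

The easier part of the proof already removes the extra terms in Theorem \ref{t:Sh}, together with its exponential dependence on $d$.

\begin{Cor}\label{c:rank}
For all $N$, all $\delta\le1/2$ and $1\le d\le N$, the conclusion of Theorem \ref{t:Sh} holds with $|\Lambda^*|\le8K^2L+d$.
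\end{Cor}

If long sums are allowed, a different argument saves logarithms.

\begin{Th}\label{t:sharp}
Let $\nu$ be a probability measure on $\R_\alpha$ and $0<\eta<1$. There are $X$ and $\Gamma$ with
$$
 |X|\ll K^2L,\qquad|\Gamma|\ll\eta^{-1}KL,\qquad\nu(X+\Span(\Gamma))\ge1-\eta.
$$
There are also $X$ and $\Gamma$ with $|X|\ll K^2L$, $|\Gamma|\ll KL^2$ and $\R_\alpha\subseteq X+\Span(\Gamma)$.
\end{Th}

Theorem \ref{t:Bloom} follows on taking $\eta=1/2$ and adjoining to $\Gamma$ the $\lceil|X|/K\rceil$ most useful elements of $X$. In $\Z_2^n$ the whole of $\R_\alpha$ can be covered at the cost of a factor $\log 2K$.

\begin{Th}\label{t:field}
If $G=\Z_2^n$, then $\R_\alpha$ is contained in $O(K^2L)$ cosets of a subspace of dimension $O(KL\log2K)$.
\end{Th}

A related result of Leng and Mili\'cevi\'c \cite{LM} finds, in a set whose higher energies obey two-sided bounds, a piece lying in cosets of a low-dimensional subspace. Here no upper bound on the energies is assumed, and all or nearly all of the set is covered.

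\begin{Note}
We expect Theorem \ref{t:main} to hold with $|\Gamma|\ll KL$, but we have not proved this. Theorem \ref{t:sharp} attains this bound with long sums and an exceptional set. Theorem \ref{t:field} misses it by one logarithm and also uses long sums.
\end{Note}

The examples of section \ref{s:ex} show that the orders $K^2L$ and $KL$ cannot be lowered. Section \ref{s:main} contains the proofs of Theorem \ref{t:main} and Corollary \ref{c:rank}. Sections \ref{s:sharp} and \ref{s:field} treat Theorems \ref{t:sharp} and \ref{t:field}.

\section{Two examples of sets of large exponential sums.}\label{s:ex}

In this section $K\ge2$ and $L\ge12$ are given integers, and $V$ denotes a subspace of $\Z_2^n$. The first example is a standard one for Chang's theorem.

\begin{Pred}\label{p:ex1}
For a suitable $n$ there are a set $A\subseteq\Z_2^n$ of density $\delta=2^{-L}$ and a set $S\subseteq\R_{\delta/K}(A)$ such that $|X|+\dim V\gg K^2L$ whenever $X+V$ contains half of $S$.
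\end{Pred}

\begin{proof}
Let $q$ be the largest odd integer not exceeding $K^2/2$. Split $n=qL$ coordinates into $L$ blocks of size $q$, and let $A$ consist of the vectors with a majority of zeros in each block. Each of the $n$ coordinate characters has mean $2^{1-q}\binom{q-1}{(q-1)/2}\ge(2q)^{-1/2}\ge1/K$ on $A$. These characters are linearly independent, so $X+V$ contains at most $|X|+\dim V$ of them.
\end{proof}

The second example is the union of subspaces used in \cite[\S4]{Sh2}.

\begin{Pred}\label{p:ex2}
For a suitable $n$ there are a set $A\subseteq\Z_2^n$ of density $\delta\in[2^{-L},2^{2-L}]$ and a set $S\subseteq\R_{\delta/K}(A)$ with the following property. If $X+V$ contains half of $S$ and $\dim V\le KL/48$, then $|X|\gg K^22^{L/2}$.
\end{Pred}

\begin{proof}
Put $t=\lfloor K/2\rfloor$ and choose $p=2^{-h}$, with $h$ an integer, so that $2^{1-L}\le tp<2^{2-L}$. Take independent subspaces $H_1,\dots,H_t$ of dimension $h$, and let $A=\bigcup H_i^\perp$ and $S=\bigcup H_i\setminus\{0\}$. Then $\delta=1-(1-p)^t\in[tp/2,tp]$. For $r\in S$ we have $|\widehat A(r)|=p(1-p)^{t-1}N\ge pN/2\ge\delta N/K$.

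Let $U_i=H_i\cap(V+H_1+\dots+H_{i-1})$. Then $\sum\dim U_i\le\dim V\le tL/16$. So all but at most $t/8$ indices satisfy $\dim U_i\le L/2$; call them good. A coset of $V$ meets at most one of the sets $H_i\setminus U_i$, and meets it in at most $|U_i|$ points. Counting separately the bad $H_i$, the good $U_i$ and the good $H_i\setminus U_i$, we get
$$
 \tfrac7{16}t2^h\le\tfrac12|S|\le\tfrac18t2^h+t2^{L/2}+|X|2^{L/2}.
$$
Since $2^h>t2^{L-2}\ge16\cdot2^{L/2}$, this gives $|X|\ge t^22^{L/2-4}$.
\end{proof}

Thus for large $L$ a covering with $|X|\ll K^2L$ requires $|\Gamma|\gg KL$, and for large $K$ a covering with $|\Gamma|\ll KL$ requires $|X|\gg K^2L$.

\section{Proof of Theorem \ref{t:main}.}\label{s:main}

A \emph{weight} on a set $S$ is a non-negative function $w$ supported on $S$ such that $w(-s)=w(s)$. We write $w(D)=\sum_{s\in D}w(s)$, denote the total mass by $\|w\|$, and denote the $l$-fold convolution by $w^{*l}$. In particular, $w^{*0}$ is the unit mass at $0$. Let $B_j(\Gamma)$ be the set of sums of at most $j$ elements of $\Gamma\cup(-\Gamma)$. By $\E_D$ we mean the average over $D$.

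For $r\in\R_\alpha$ let $\phi_r$ be the unimodular multiple of $\chi_r$ whose mean on $A$ is positive. Then $\E_A\phi_r\ge1/K$ and $\phi_{-r}=\overline{\phi_r}$. We start with a weighted form of Shkredov's energy bound \cite{Sh1} (see also \cite{Bloom}).

\begin{Lemma}\label{l:energy}
For every weight $w$ on $\R_\alpha$ and every even $k\ge 2$,
$$
 w^{*k}(0)\ge\delta(\|w\|/K)^k,\qquad\sum_{l\ge0}\frac{w^{*l}(0)}{l!}\ge\delta e^{\|w\|/K}.
$$
\end{Lemma}

\begin{proof}
The function $f=\sum w(r)\phi_r$ is real, $\E_Af\ge\|w\|/K$, and $|\E_Gf^l|\le w^{*l}(0)$. Apply Jensen's inequality on $A$ to the non-negative functions $f^k$ and $e^f$.
\end{proof}

The next statement is the main step. We repeatedly adjoin to $\Gamma$ an element that has too many representations, always working with the least possible number of summands. Induction on length of this kind goes back to Faudree and Simonovits \cite{FS}. Factoring out popular sums of two elements is familiar from the theory of parity decision trees (see \cite{MS}).

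\begin{St}\label{st:half}
Let $k\ge2$ be even, $\theta=\delta^{1/k}/(2K)$, and let $\nu$ be a probability measure on $\R_\alpha$. There are $X,\Gamma\subseteq\widehat G$ with
$$
 |X|\le1+4k\theta^{-2},\qquad|\Gamma|\le4k^2\theta^{-1},\qquad\nu(X+B_{4k}(\Gamma))\ge1/2.
$$
\end{St}

\begin{proof}
Our set $X$ will be symmetric, so we may replace $\nu$ by its symmetrization. We start from $X=\{0\}$, $\Gamma=\emptyset$ and enlarge these sets step by step. At each moment write $B_j=B_j(\Gamma)$, and let $w$ be the restriction of $\nu$ to the complement of $X+B_{4k}$. Thus $w$ is a weight which can only decrease. Put
$$
 p_l(y)=w^{*l}(y+B_{k-l}),\qquad\tau_l=\frac{\theta^{l+1}}{2k}\qquad(0\le l\le k-1),
$$
and consider the conditions
\begin{align*}
 (C_1)&\qquad w(y+B_{2k})\le\tau_1\quad\text{for all }y;\\
 (C_l)&\qquad p_l(y)\le\tau_l\quad\text{for all }y\notin B_{2k}\qquad(0\le l\le k-1,\ l\ne1).
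\end{align*}
Condition $(C_0)$ always holds, and $(C_1)$ implies $p_1\le\tau_1$. If $z\in B_{2k}$ and $w(s)>0$, then $z-s\notin B_{2k}$. Hence $(C_l)$ implies
\begin{equation}\label{f:near}
 w^{*(l+1)}(z+B_{k-l})=\sum_sw(s)p_l(z-s)\le\tau_l\qquad(z\in B_{2k}).
\end{equation}

As long as some condition fails, take the least such $l$ and an element $y$ violating it. If $l=1$, adjoin $\pm y$ to $X$. If $l\ge2$, adjoin $y$ to $\Gamma$. We call this a step of level $l$. A step of level $1$ lowers $\|w\|$ by more than $\tau_1$, which gives the bound for $|X|$.

Fix $l\ge2$ and consider the moment just before a step of level $l$, at which $y$ is chosen. All conditions of lower level hold. So by (\ref{f:near}) the quantity $Z=w^{*l}(B_{k-l+1})$ is at most $\tau_{l-1}$. Since $y\notin B_{2k}$, the union
$$
 D=B_{k-l+1}\cup(y+B_{k-l})
$$
is disjoint, and therefore $w^{*l}(D)\ge Z+\tau_l$.

Let $w'$ and $Z'$ be the values of $w$ and $Z$ just before the next step of the same level, and put $u=\|w\|-\|w'\|$. Unprimed symbols still refer to the earlier moment. We have $D\subseteq B_{k-l+1}(\Gamma\cup\{y\})$ and $w^{*l}-(w')^{*l}\le l\,(w-w')*w^{*(l-1)}$. Hence
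$$
 Z'\ge(w')^{*l}(D)\ge Z+\tau_l-l\sum_s(w-w')(s)\big(p_{l-1}(-s)+p_{l-1}(y-s)\big).
$$
On the support of $w$ we have $p_{l-1}(-s)\le\tau_{l-1}$. Also $p_{l-1}(y-s)\le\tau_{l-1}$ unless $s\in y+B_{2k}$. The exceptional $s$ have total weight at most $\tau_1$, and for them $p_{l-1}(y-s)\le\tau_{l-2}$, by (\ref{f:near}) with $l-2$ in place of $l$. Since $l\tau_1\tau_{l-2}\le\tau_l/2$, we obtain
$$
 Z'\ge Z+\tau_l/2-2lu\tau_{l-1}.
$$
Sum this inequality over consecutive steps of level $l$. The numbers $u$ add up to at most $1$, and $0\le Z\le\tau_{l-1}$ before each such step. So the number $n_l$ of steps of level $l$ satisfies $(n_l-1)\tau_l/2\le(2l+1)\tau_{l-1}$. This gives $n_l\le1+(4l+2)/\theta\le4k/\theta$.

Thus the process stops with $|\Gamma|\le4k^2/\theta$. At the end $(C_{k-1})$ holds, and Lemma \ref{l:energy} together with (\ref{f:near}) yields
$$
 \delta(\|w\|/K)^k\le w^{*k}(0)\le\tau_{k-1}\le\theta^k.
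$$
Hence $\|w\|\le1/2$, as required.
\end{proof}

Applying Statement \ref{st:half} repeatedly to the uncovered part would enlarge $X$ as well as $\Gamma$. The following lemma, a maximum-entropy version of the multiplicative weights argument (see \cite{AHK}), avoids this loss.

\begin{Lemma}\label{l:all}
Let $S$ be a subset of a finite Abelian group, $\mathcal D$ a family of subsets of the group, and $n$ a positive integer. Suppose that for every probability measure $\nu$ on $S$ there are $D\in\mathcal D$ and $Y$ with $|Y|\le n$ and $\nu(Y+D)\ge1/2$. Then there are $X\subseteq S$ with $|X|<4n$ and $D_1,\dots,D_J\in\mathcal D$ with $J\le1+8\ln(1+|S|/n)$ such that
$$
 S\subseteq X\cup\bigcup_{i\le J}(X+D_i-D_i).
$$
\end{Lemma}

\begin{proof}
Suppose that $D_1,\dots,D_j$ have been chosen, where $j\ge0$. Call a subset of $S$ \emph{$j$-separated} if no difference of two distinct elements of it lies in $\bigcup_{i\le j}(D_i-D_i)$. Let $\mathcal P_j$ be the convex hull of the uniform measures on $j$-separated sets of size $4n$. If $\mathcal P_j$ is empty, put $J=j$ and take for $X$ a maximal $j$-separated set. Otherwise let $\nu_j$ maximize the entropy $\mathrm H(\nu)=-\sum\nu\ln\nu$ on $\mathcal P_j$, and apply the hypothesis to $\nu_j$ to get $Y$ and $D_{j+1}$.

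Suppose that $\mathcal P_{j+1}$ is not empty. A $(j+1)$-separated set has at most $n$ points in $Y+D_{j+1}$, so $\nu_{j+1}(Y+D_{j+1})\le1/4$. Since $\nu_{j+1}\in\mathcal P_j$, the derivative of $\mathrm H$ at $\nu_j$ in the direction of $\nu_{j+1}$ is not positive. This means that $-\sum\nu_{j+1}\ln\nu_j\le\mathrm H(\nu_j)$. By Pinsker's inequality,
$$
 \mathrm H(\nu_j)-\mathrm H(\nu_{j+1})\ge\sum\nu_{j+1}\ln\frac{\nu_{j+1}}{\nu_j}\ge2\Big(\frac12-\frac14\Big)^2=\frac18.
$$
All these entropies lie between $\ln4n$ and $\ln|S|$, and the bound for $J$ follows.
\end{proof}

When $L^2>K$ we use a Rudin-type estimate, proved by a standard Riesz product device. For $\Z_2^n$ such an estimate appears in \cite{Sh3}.

\begin{Lemma}\label{l:rudin}
For every even $k\ge2$ there is $\Lambda\subseteq\R_\alpha$ with $|\Lambda|\le k\delta^{-2/k}K^2$ and $\R_\alpha\subseteq B_{k-1}(\Lambda)$.
\end{Lemma}

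\begin{proof}
Let $\Lambda\subseteq\R_\alpha$ be maximal such that no signed sum of between $1$ and $k$ distinct elements of $\Lambda$ vanishes. Then $\R_\alpha\subseteq B_{k-1}(\Lambda)$. Choose $x\in G$ uniformly and, given $x$, choose independent signs $\xi_\lambda$ with means $\operatorname{Re}\phi_\lambda(x)$. Every product of between $1$ and $k$ distinct $\xi_\lambda$ has mean zero. So $\sum\xi_\lambda$ has the same $k$th moment as a sum of independent uniform signs, and this moment is at most $(k|\Lambda|)^{k/2}$. By Jensen's inequality on the event $x\in A$, it is at least $\delta(|\Lambda|/K)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $L<16$, take $X=\R_\alpha$ and $\Gamma=\emptyset$. Otherwise let $k=2\lfloor L/16\rfloor$, so that $8k\le L$ and $\delta^{-1/k}\le2^{16}$. If $K<L^2$, take $X=\{0\}$ and let $\Gamma$ be the set given by Lemma \ref{l:rudin}.

Now let $K\ge L^2$. By Statement \ref{st:half}, Lemma \ref{l:all} applies to $S=\R_\alpha$ with $n=\lceil1+4k\theta^{-2}\rceil\asymp K^2L$ and with sets $D_i=B_{4k}(\Gamma_i)$, where $|\Gamma_i|\ll KL^2$. Since $|\R_\alpha|\le K^2/\delta$, we have $J\ll L$. The set $\Gamma=\bigcup\Gamma_i$ has size $O(KL^3)$, and $\R_\alpha\subseteq X+B_{8k}(\Gamma)$. This is (\ref{f:main}).
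\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rank}]
Apply Lemma \ref{l:rudin} with $k=2\lceil L/2\rceil\in[L,2L]$, and let $\Lambda^*=\Lambda\cup\{1,\dots,d\}$. Then $|\Lambda^*|\le8K^2L+d$. Let $e_\lambda$, $\lambda\in\Lambda^*$, be the standard basis of $\Z^{\Lambda^*}$. Any $r\in\R_\alpha\setminus\{0\}$ is represented by a coefficient vector $m$ of $\ell^1$-norm at most $2L-1$.

The vectors $u_j=e_{j+1}-e_j-e_1$, $1\le j<d$, represent $0$, and in the coordinates $2,\dots,d$ they form a unitriangular matrix. So they are independent, and every integer vector in their rational span represents $0$. Hence the rows $m,m+u_1,\dots,m+u_{d-1}$ have rank $d$, and their norms are at most $2L+2\le4L$. For prime $N$ the same argument gives rank $d$ over $\Z_N$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}.}\label{s:sharp}

We prove a more general statement, which will be needed again in section \ref{s:field}.

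\begin{St}\label{st:sharp}
Let $S=-S$ be a subset of a finite Abelian group $H$, and let $\rho,\eta\in(0,1)$, $\kappa>0$. Suppose that
\begin{equation}\label{f:hyp}
 \sum_{l\ge0}\frac{\beta^{*l}(0)}{l!}\ge e^{2\rho\|\beta\|-\kappa}\qquad\text{for every weight $\beta$ on $S$}.
\end{equation}
Then for every probability measure $\nu$ on $S$ there are $X$ and $\Gamma$ with
$$
 |X|\le1+2^{14}\kappa\rho^{-2},\qquad|\Gamma|\le2^{17}\kappa(\eta\rho)^{-1},\qquad\nu(X+\Span(\Gamma))\ge1-\eta.
$$
\end{St}

As in Lee's proof of Theorem \ref{t:Bloom} in \cite{Lee}, we work with exponentials of character sums and with Riesz products. Regard each $s\in H$ as a character $\chi_s$ of the dual of $H$, and let $\E$ be the average over that dual. For a weight $\beta$ and a set $\Gamma\subseteq H$ put
$$
 f_\beta=\sum_s\beta(s)\chi_s,\qquad\sigma_\Gamma=\prod_{\gamma\in\Gamma}(1+\operatorname{Re}\chi_\gamma),
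$$
$$
 Z_\Gamma(\beta)=\E\,e^{f_\beta}\sigma_\Gamma,\qquad b_\beta(y)=\frac{\E\,\chi_ye^{f_\beta}\sigma_\Gamma}{Z_\Gamma(\beta)}.
$$
The function $e^{f_\beta}\sigma_\Gamma$ and all its Fourier coefficients are non-negative, so $0\le b_\beta(y)\le1$. The function $\ln Z_\Gamma$ is convex. For $y\notin\Gamma$ we have
\begin{equation}\label{f:add}
 Z_{\Gamma\cup\{y\}}(\beta)=Z_\Gamma(\beta)(1+b_\beta(y)),
\end{equation}
and consequently $Z_\Gamma\ge Z_\emptyset\ge1$. The left-hand side of (\ref{f:hyp}) equals $Z_\emptyset(\beta)$.

The following estimate for the variation of $b_\beta(y)$ is what allows us to avoid logarithmic losses.

\begin{Lemma}\label{l:der}
Fix $\Gamma$ and two weights $\beta,\beta'$. Put $\Delta=\beta'-\beta$, $\beta_t=\beta+t\Delta$ and $b_t=b_{\beta_t}$. For $0<t<1$ let $v_t=\frac{d^2}{dt^2}\ln Z_\Gamma(\beta_t)$ and $q_t=\Delta^2/\beta_t$, where $0/0=0$. Then for all $y$
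$$
 \Big|\frac{d}{dt}b_t(y)\Big|\le\sqrt{b_t(y)}\,\bigg(\sqrt{2v_t}+\Big(\sum_sq_t(s)b_t(y+s)\Big)^{1/2}\bigg).
$$
\end{Lemma}

\begin{proof}
We omit the index $t$, write $Z=Z_\Gamma(\beta_t)$, and denote derivatives in $t$ by dots. Define $h\ge0$ by
$$
 e^{f_{\beta_t}/2}\prod_{\gamma\in\Gamma}\frac{1+\chi_\gamma}{\sqrt2}=\sum_zh(z)\chi_z.
$$
Then $Zb(y)=\sum_zh(z)h(z+y)$, $\dot h=\frac12\Delta*h$ and $\ddot h=\frac14\Delta*\Delta*h$. Since $\Delta$ is symmetric,
\begin{equation}\label{f:sym}
 \sum_z\ddot h(z)h(z+y)=\sum_z\dot h(z)\dot h(z+y)=\sum_zh(z)\ddot h(z+y).
\end{equation}
The support of $h$ does not depend on $t\in(0,1)$. Put $a=\dot h/h-\dot Z/(2Z)$ on this support and $a=0$ elsewhere. Differentiating $Zb(y)$, and using (\ref{f:sym}) with $y=0$, we find
\begin{equation}\label{f:two}
 Z\dot b(y)=\sum_zh(z)h(z+y)\big(a(z)+a(z+y)\big),\qquad\sum_zh(z)^2a(z)^2=\frac{Zv}4.
\end{equation}

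Each $h(z)$ is a power series with non-negative coefficients in the variables $\beta_t(s)$, $s\in H$, and its partial derivatives are $\partial_sh(z)=\frac12h(z-s)$. Every monomial $P$ in these variables that does not vanish at $\beta_t$ satisfies $\dot P^2/P=\ddot P+\sum_sq(s)\partial_sP$. By the Cauchy--Schwarz inequality, $\dot h^2/h\le\ddot h+\frac12q*h$. Expand the square below and apply this inequality to the two squared terms. The second derivatives cancel against the cross term by (\ref{f:sym}), and we obtain
\begin{equation}\label{f:diff}
 \sum_zh(z)h(z+y)\big(a(z)-a(z+y)\big)^2\le Z\sum_sq(s)b(y+s).
\end{equation}

Let $z^*$ be one of the points $z$, $z+y$ at which $h$ is largest. Then
$$
 |a(z)+a(z+y)|\le2|a(z^*)|+|a(z)-a(z+y)|.
$$
Each point occurs as $z^*$ at most twice, so
\begin{equation}\label{f:heavy}
 \sum_zh(z)h(z+y)a(z^*)^2\le2\sum_zh(z)^2a(z)^2=Zv/2.
\end{equation}
Apply the Cauchy--Schwarz inequality, with weights $h(z)h(z+y)$, to the first formula in (\ref{f:two}). The lemma now follows from (\ref{f:diff}) and (\ref{f:heavy}).
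\end{proof}

Fix a symmetric probability measure $\nu$ on $S$, and put $c=2^{-14}$, $m=e\kappa/(\eta\rho)$. Let $\mathcal B(\Gamma)$ be the set of weights $\beta$ on $\operatorname{supp}\nu\setminus\Span(\Gamma)$ such that
\begin{equation}\label{f:cap}
 \beta(z+\Span(\Gamma))\le c\rho\qquad\text{for all }z\in H.
\end{equation}
This set is compact and convex, contains $0$, and shrinks as $\Gamma$ grows. Define a concave function and its maximum by
$$
 \Phi_\Gamma(\beta)=\rho\sum_s\beta(s)\ln\frac{em\nu(s)}{\beta(s)}-\ln Z_\Gamma(\beta),\qquad
 \Phi(\Gamma)=\max_{\mathcal B(\Gamma)}\Phi_\Gamma.
$$
The term of the sum corresponding to $s$ is at most $m\nu(s)$, so $\Phi(\Gamma)\le\rho m$.

\begin{Lemma}\label{l:step}
Let $\beta$ maximize $\Phi_\Gamma$ on $\mathcal B(\Gamma)$, and let $y$ maximize $b_\beta$ outside $\Span(\Gamma)$. If $b:=b_\beta(y)>\rho$, then $\Phi(\Gamma\cup\{y\})\le\Phi(\Gamma)-c\rho$.
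\end{Lemma}

\begin{proof}
Suppose that some $\beta'\in\mathcal B(\Gamma\cup\{y\})$ satisfies $\Phi_{\Gamma\cup\{y\}}(\beta')>\Phi(\Gamma)-c\rho$. We use the notation of Lemma \ref{l:der}. The function $g(t)=\Phi_\Gamma(\beta_t)$ is concave on $[0,1]$ and is largest at $0$. By (\ref{f:add}), $g(1)>g(0)-c\rho$. Since $-g''=v_t+\rho\|q_t\|$, we get
\begin{equation}\label{f:int}
 \int_0^{1/2}\big(v_t+\rho\|q_t\|\big)\,dt\le-g'(1/2)\le2\big(g(1/2)-g(1)\big)\le2c\rho.
\end{equation}

Let $b^*$ be the maximum of $b_t(z)$ over $0\le t\le1/2$ and $z\notin\Span(\Gamma)$, so that $b^*\ge b>\rho$. We have $q_t\le\beta'/t+\beta/(1-t)$. Using (\ref{f:cap}) for the terms with $z+s\in\Span(\Gamma)$, we see that for every $z$ and $0<t\le1/2$
$$
 \sum_sq_t(s)b_t(z+s)\le b^*\|q_t\|+2c\rho/t.
$$
On $(0,1)$ the function $b_t(z)$ is either positive or identically zero. Hence Lemma \ref{l:der} and (\ref{f:int}) give, for $0\le u\le1/2$,
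\begin{align*}
 \big|\sqrt{b_u(z)}-\sqrt{b_0(z)}\big|
 &\le\int_0^{1/2}\Big(\sqrt{v_t}+\tfrac12\sqrt{b^*\|q_t\|}+\tfrac12\sqrt{2c\rho/t}\Big)\,dt\\
 &\le2\sqrt{c\rho}+\tfrac12\sqrt{cb^*}\le\sqrt{b^*}/50.
\end{align*}
Applied at the point where $b^*$ is attained, this gives $\sqrt{b^*}/50\le\sqrt b/49$. Applied at $z=y$, it then gives $b_{1/2}(y)\ge0.9\,b$. By (\ref{f:add}) and the concavity of $\Phi_{\Gamma\cup\{y\}}$ on the set of all weights on $\operatorname{supp}\nu$,
$$
 \Phi(\Gamma)-\ln(1+0.9\,b)\ge\Phi_{\Gamma\cup\{y\}}(\beta_{1/2})\ge\Phi(\Gamma)-\tfrac12\ln(1+b)-\tfrac12c\rho.
$$
Thus $c\rho/2\ge0.4\ln(1+b)\ge b/4$, contrary to $b>\rho$.
\end{proof}

\begin{proof}[Proof of Statement \ref{st:sharp}]
We shall bound the measure of a symmetric set, so we may assume that $\nu$ is symmetric. Start from $\Gamma=\emptyset$ and adjoin elements $y$ as long as Lemma \ref{l:step} applies. Each of them lies outside the span of the earlier ones, so $Z_\Gamma(0)=1$ and $\Phi(\Gamma)\ge0$. Hence we stop with $|\Gamma|\le m/c$ and with a maximizer $\beta$ such that $b_\beta\le\rho$ outside $P=\Span(\Gamma)$. By (\ref{f:hyp}) and the convexity of $t\mapsto\ln Z_\Gamma(t\beta)$,
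$$
 2\rho\|\beta\|-\kappa\le\ln Z_\Gamma(\beta)\le\sum_s\beta(s)b_\beta(s)\le\rho\|\beta\|.
$$
So $\|\beta\|\le\kappa/\rho$.

Call a translate $z+P$ \emph{full} if equality holds in (\ref{f:cap}). Let $Q$ be the union of $P$ and all full translates; this set is symmetric. If $s\in\operatorname{supp}\nu\setminus Q$, then $\beta$ can be increased slightly at $\pm s$ without leaving $\mathcal B(\Gamma)$. By maximality, $\beta(s)>0$ and
$$
 \rho\ln\frac{m\nu(s)}{\beta(s)}\le b_\beta(s)\le\rho.
$$
Summing $\nu(s)\le e\beta(s)/m$ over these $s$, we get $\nu(H\setminus Q)\le e\|\beta\|/m\le\eta$.

Take a maximal family of disjoint full translates $z+P$, and let $X$ consist of $0$ and these $z$. Then $|X|\le1+\kappa/(c\rho^2)$ and $Q\subseteq X+P+P+P$. Finally, $P+P+P$ lies in the span of the family $(\gamma,2\gamma)_{\gamma\in\Gamma}$, whose size is at most $2m/c\le2^{17}\kappa/(\eta\rho)$.
\end{proof}

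\begin{proof}[Proof of Theorem \ref{t:sharp}]
By Lemma \ref{l:energy}, condition (\ref{f:hyp}) holds for $S=\R_\alpha$ with $\rho=1/(2K)$ and $\kappa=L$. This gives the first assertion. For the second, combine the case $\eta=1/2$ with Lemma \ref{l:all}. We obtain $J\ll L$ sets $D_i=\Span(\Gamma_i)$ with $|\Gamma_i|\ll KL$, and we let $\Gamma$ consist of two copies of each $\Gamma_i$.
\end{proof}

\section{Sets of large exponential sums in vector spaces over $\Z_2$.}\label{s:field}

Let $G=\Z_2^n$. We shall find a subspace $V_0$ of dimension $O(KL)$ modulo which $\R_\alpha$ has only $O(K^6L)$ elements. Lemma \ref{l:all} then costs a factor $\log2K$ instead of $L$. The subspace is chosen by means of entropy, in the spirit of \cite{IMR,CF}.

For a subspace $V\le\widehat G$ let $\mathcal E(V)$ be $\ln|V|$ minus the entropy of the image in $G/V^\perp$ of a uniformly random element of $A$. Then $0\le\mathcal E(V)\le L$. Put $\eps=2^{-23}/K$, and let $V_0$ maximize $\mathcal E(V)-\eps\dim V$. Comparison with the zero subspace gives $\dim V_0\le L/\eps$.

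Let $H=\widehat G/V_0$, and let $\overline\R$ be the set of non-zero images in $H$ of elements of $\R_\alpha$. For each $s\in\overline\R$ fix a representative $r\in\R_\alpha$ and write $\phi_s=\phi_r=\pm\chi_r$. Below $C$ denotes a coset of $V_0^\perp$, and $\langle S\rangle$ denotes the linear span of $S$.

Let $W\le H$ have preimage $\widetilde W\le\widehat G$, and let $F$ be a real function on $G/\widetilde W^\perp$. Then
\begin{equation}\label{f:gibbs}
 \E_AF\le\eps\dim W+\max_C\,\ln\E_Ce^F.
\end{equation}
Indeed, by Jensen's inequality $\E_{A\cap C}F-\ln\E_Ce^F$ is at most the relative entropy between the images in $G/\widetilde W^\perp$ of the uniform measures on $A\cap C$ and on $C$. By the chain rule, the average of these relative entropies with weights $|A\cap C|/|A|$ equals $\mathcal E(\widetilde W)-\mathcal E(V_0)$. This is at most $\eps\dim W$ by the choice of $V_0$.

\begin{Lemma}\label{l:rich}
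Let $T\ge1$, and let $S\subseteq\overline\R$ be a non-empty set with $|S|\ge16KT\dim\langle S\rangle$. Then there are subspaces $U<W\le H$ and $t\ge\frac1{16}\dim W$ cosets of $U$, linearly independent in $W/U$, each containing at least $T$ elements of $S$.
\end{Lemma}

\begin{proof}
Choose $W\ne\{0\}$ maximizing $|S\cap W|/\dim W$. Put $d=\dim W$ and $S'=S\cap W$, so that $|S'|\ge16KTd$. For a weight $\beta$ on $S'$, the function $F=\sum\beta(s)\phi_s$ satisfies $\E_AF\ge\|\beta\|/K$ and $|\E_CF^l|\le\beta^{*l}(0)$. So (\ref{f:gibbs}) gives (\ref{f:hyp}) with $\rho=1/(2K)$ and $\kappa=\eps d$.

Apply Statement \ref{st:sharp} in the group $W$ with $\eta=1/2$. It shows that half of $S'$ is covered by at most $2Kd$ cosets of a subspace $U\le W$ with $\dim U\le d/16$. Hence the cosets of $U$ that contain at least $T$ elements of $S'$ cover at least $|S'|/2-2KdT\ge3|S'|/8$ elements. If they spanned fewer than $d/16$ dimensions of $W/U$, they would lie in a subspace of dimension less than $d/8$. By the choice of $W$, such a subspace contains at most $|S'|/8$ elements of $S$, which is a contradiction.
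\end{proof}

By an \emph{average over $S$} we mean a convex combination $F$ of the functions $\phi_s$, $s\in S$. It satisfies $|F|\le1$ and $\E_AF\ge1/K$.

Let $F_1,\dots,F_t$ be averages over sets lying in linearly independent cosets of $U$. Choose $x\in C$ uniformly and condition on the values of all characters in the preimage of $U$. Then $F_i(x)=a_i\xi_i$, where the $a_i\in[-1,1]$ are fixed and the $\xi_i$ are independent uniform signs. Since $\E\exp(\lambda\sum a_i\xi_i)\le\exp(\frac12\lambda^2\sum a_i^2)$ for real $\lambda$, we have
\begin{equation}\label{f:lin}
 \E_C\exp\Big(\sum F_i-\frac12\sum F_i^2\Big)\le1.
\end{equation}
Averaging the same bound over a centered Gaussian $\lambda$ of variance $1/(2t)$, and using $(1-u/2)^{-1/2}\le1+u$ for $0\le u\le1$, we also get
\begin{equation}\label{f:quad}
 \E_C\exp\Big(\frac1{4t}\Big(\sum F_i\Big)^2\Big)\le1+\frac1t\sum\E_CF_i^2.
\end{equation}

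\begin{Lemma}\label{l:small}
If $S\subseteq\overline\R$ and $|S|\ge16K\eps^{-2}$, then some average $F$ over $S$ satisfies $\E_AF^2\le68\eps$.
\end{Lemma}

\begin{proof}
We first find $U<W$ and $t\ge\frac1{16}\dim W$ sets $S_i\subseteq S$, lying in independent cosets of $U$ in $W$, with $|S_i|\ge1/(\eps t)$. If $\dim\langle S\rangle\ge1/\eps$, take $U=\{0\}$, $W=\langle S\rangle$ and the singletons of a basis contained in $S$. Otherwise apply Lemma \ref{l:rich} with $T=1/\eps$.

Let $F_i$ be the uniform average over $S_i$, and put $F=t^{-1}\sum F_i$. The functions $\phi_s$ are orthonormal on each $C$, so $\E_CF_i^2=1/|S_i|\le\eps t$. By (\ref{f:quad}) and by (\ref{f:gibbs}) applied to $tF^2/4$, we get $\frac t4\E_AF^2\le16\eps t+\eps t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:field}]
Let $T=16K\eps^{-2}$ and suppose that $|\overline\R|>16KT\dim\langle\overline\R\rangle$. Apply Lemma \ref{l:rich} to $\overline\R$, and then apply Lemma \ref{l:small} inside each of the $t$ cosets. We obtain averages $F_1,\dots,F_t$ with $\E_AF_i^2\le68\eps$. By (\ref{f:gibbs}) and (\ref{f:lin}),
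$$
 t/K-34\eps t\le\E_A\Big(\sum F_i-\frac12\sum F_i^2\Big)\le16\eps t,
$$
which contradicts the choice of $\eps$. Lemma \ref{l:rudin} with $k=2\lceil L/2\rceil$ gives $\dim\langle\overline\R\rangle\le8K^2L$. Hence $|\overline\R|\ll K^6L$.

Let $S\subseteq\R_\alpha$ be the set of chosen representatives of $\overline\R$. By Theorem \ref{t:sharp} with $\eta=1/2$, Lemma \ref{l:all} applies to $S$ with $n\asymp K^2L$ and with subspaces $D_i$ of dimension $O(KL)$. This time $J\ll\log2K$. The subspace $V=V_0+D_1+\dots+D_J$ has dimension $O(KL\log2K)$, and $\R_\alpha\subseteq(X\cup\{0\})+V$.
\end{proof}

\end{document}
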